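\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dW}{d_{\rm W}}
\newcommand{\muf}{\widehat{\mu_n}(4)}
\newcommand{\tn}{\widetilde\nabla}

\title{A short proof of the quantitative limit theorems\\ for arithmetic random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peccati and Rossi (2017) obtained Wasserstein rates for the Gaussian limit of the Leray measure, and for the non-Gaussian limit of the nodal length, of arithmetic random waves. We give short proofs of both results. They need no singular cubes, Kac--Rice estimates, diagram formulae or Malliavin calculus. By the divergence theorem, the nodal length is the integral of a square-integrable function of the field and its first two derivatives, so one covariance inequality bounds all the higher chaoses at once. The leading term is the squared norm of a conditionally Gaussian vector, and is coupled directly with the limit. The resulting bound for the length holds in the $2$-Wasserstein distance and for every eigenvalue.
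\end{abstract}

\section{Introduction}

Arithmetic random waves are the Gaussian Laplace eigenfunctions of the flat torus. At high energy the fluctuations of their nodal length are not Gaussian, and they depend on the angular distribution of lattice points on circles \cite{KKW,MPRW}. Peccati and Rossi \cite{PR} found a rate for this limit theorem, and for a central limit theorem for the Leray measure. The purpose of this note is to prove their two theorems by a shorter and more elementary route.

No result of \cite{KKW,MPRW,ORW,PR} is used in the proofs. Besides basic facts on Hermite polynomials, we rely on two outside results, both of which are also used in \cite{PR}. They are the classical Berry--Esseen bound \eqref{e:BE} and the lattice point estimate \eqref{e:BB} of Bombieri and Bourgain. The short derivation of the latter from the Szemer\'edi--Trotter theorem is recalled in the Appendix.

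\subsection{Setup}

Let $\T=\R^2/\mathbb Z^2$, and let $S$ be the set of positive integers that are sums of two squares. For $n\in S$ put
\[
E_n=4\pi^2n,\qquad \Lambda_n=\{\lambda\in\mathbb Z^2:|\lambda|^2=n\},\qquad \mathcal N_n=|\Lambda_n|.
\]
The \emph{arithmetic random wave} of order $n$ is
\[
T_n(x)=\frac1{\sqrt{\mathcal N_n}}\sum_{\lambda\in\Lambda_n}a_\lambda e_\lambda(x),\qquad e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle},\quad x\in\T.
\]
The $a_\lambda$ are standard complex Gaussians, independent apart from the constraint $a_{-\lambda}=\overline{a_\lambda}$. The field satisfies $\Delta T_n=-E_nT_n$ and has covariance $r_n(x-x')$, where $r_n=\mathcal N_n^{-1}\sum_\lambda e_\lambda$. Its \emph{Leray measure} and \emph{nodal length} are
\[
\mathcal Z_n=\lim_{\eps\to0}\frac1{2\eps}\,{\rm meas}\{x\in\T:|T_n(x)|<\eps\},\qquad
\mathcal L_n={\rm length}\big(T_n^{-1}(0)\big),
\]
the limit being taken in probability.

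Identify $\R^2$ with $\mathbb C$, write $\lambda=\sqrt n\,e^{i\theta_\lambda}$ with $0\le\theta_\lambda<2\pi$, and set
\[
\widehat{\mu_n}(k)=\frac1{\mathcal N_n}\sum_{\lambda\in\Lambda_n}e^{-ik\theta_\lambda},\qquad
S_k(n)=\{(\lambda^1,\dots,\lambda^k)\in\Lambda_n^k:\lambda^1+\dots+\lambda^k=0\}.
\]
Since $\Lambda_n$ is invariant under conjugation and under multiplication by $i$, the number $\widehat{\mu_n}(k)$ is real and vanishes unless $4\mid k$.

Two distinct circles meet in at most two points. Hence a nonzero vector is a sum of two elements of $\Lambda_n$ in at most one way, up to order. As in \cite{Zy}, it follows that
\begin{equation}\label{e:S4}
\text{each element of $S_4(n)$ is a permutation of some $(\lambda,-\lambda,\lambda',-\lambda')$.}
\end{equation}
In particular $|S_4(n)|\le3\mathcal N_n^2$. For six points we put $\kappa_n=|S_6(n)|^{1/2}/\mathcal N_n^2$. Clearly $|S_6(n)|\ge\mathcal N_n^3$, and \cite[Theorem 1]{BB} states that $|S_6(n)|\ll\mathcal N_n^{7/2}$. Thus
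\begin{equation}\label{e:BB}
\mathcal N_n^{-1/2}\le\kappa_n\ll\mathcal N_n^{-1/4}.
\end{equation}

\noindent{\bf Notation.} The constants implied by $\ll$ and $O(\cdot)$ are absolute. We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$, and $\widetilde A=(A-\E A)/\sqrt{\Var A}$ for a random variable $A$. The Wasserstein distances $\dW(A,B)$ and $d_2(A,B)$ are the infima of $\E|A-B|$ and $\|A-B\|_2$ over all couplings, so $\dW\le d_2$. From Section~2 on, $n$ is fixed: we write $N=\mathcal N_n$ and drop the index from $T_n$, $r_n$ and $\Lambda_n$. Integrals with no indicated domain or measure are over $\T$.

\subsection{Previous work}

\subsubsection{Leray measure}

Oravecz, Rudnick and Wigman \cite{ORW} showed that $\E\mathcal Z_n=1/\sqrt{2\pi}$ and $\Var\mathcal Z_n=1/(4\pi\mathcal N_n)+O(\mathcal N_n^{-2})$. The central limit theorem, with rate $\mathcal N_n^{-1/2}$ in $\dW$, is \cite[Theorem 1]{PR}. Both papers treat separately the cubes on which $r_n$ is large.

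\subsubsection{Nodal length}

Rudnick and Wigman \cite{RW} computed $\E\mathcal L_n=\sqrt{E_n/8}$, and Krishnapur, Kurlberg and Wigman \cite{KKW} proved that
\begin{equation}\label{e:KKW}
\Var\mathcal L_n\sim\frac{1+\muf^2}{512}\,\frac{E_n}{\mathcal N_n^2}\qquad(\mathcal N_n\to\infty).
\end{equation}
For $\eta\in[-1,1]$ and independent standard Gaussians $X_1,X_2$, let
\[
\mathcal M_\eta=\frac{2-(1+\eta)X_1^2-(1-\eta)X_2^2}{2\sqrt{1+\eta^2}}.
\]
This variable has mean zero and variance one. Marinucci, Peccati, Rossi and Wigman \cite{MPRW} discovered that the fourth Wiener chaos dominates, and that $\widetilde{\mathcal L}_n$ converges in law to $\mathcal M_\eta$ when $\mathcal N_n\to\infty$ and $|\muf|\to\eta$. The main result of \cite{PR}, Theorem~2 there, is
\begin{equation}\label{e:PR}
\dW(\widetilde{\mathcal L}_n,\mathcal M_\eta)\ll\mathcal N_n^{-1/4}\vee\big||\muf|-\eta\big|^{1/2}\qquad(\mathcal N_n\to\infty).
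\end{equation}
Its proof divides $\T\times\T$ into pairs of cubes of side about $E_n^{-1/2}$. Singular pairs are handled by Kac--Rice estimates from \cite{KKW}, and the other pairs by a diagram formula. The fourth chaos is then compared with $\mathcal M_\eta$ by smoothing and Malliavin calculus.

Later work has simplified the chaos expansion of nodal volumes \cite{MRT,ST} and the analysis of the variance of its components \cite{Ga,ST}. See also \cite{GKF} for an approach through the Gaussian kinematic formula. Xie and Zhang \cite{XZ} recently proved the sharp bound $|S_6(n)|\ll\mathcal N_n^3$ and applied it to the nodal length variance.

\subsection{Main results}

\begin{theorem}\label{t:Z}
Let $Z$ be a standard Gaussian variable. For every $n\in S$,
\[
\dW(\widetilde{\mathcal Z}_n,Z)\ll\mathcal N_n^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{t:L}
For every $n\in S$ and every $\eta\in[-1,1]$,
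\[
d_2(\widetilde{\mathcal L}_n,\mathcal M_\eta)\ll\kappa_n+\big||\muf|-\eta\big|\ll\mathcal N_n^{-1/4}+\big||\muf|-\eta\big|.
\]
\end{theorem}

Theorem~\ref{t:Z} is \cite[Theorem 1]{PR}. Theorem~\ref{t:L} implies \eqref{e:PR}, because $\dW\le d_2$ and $||\muf|-\eta|\le2$. The proofs also give the means and the variance asymptotics quoted above. If one inserts the bound of \cite{XZ}, which is not needed here, the term $\mathcal N_n^{-1/4}$ improves to $\mathcal N_n^{-1/2}$.

\section{Outline of our approach}

\subsection{About the two proofs}

As in \cite{MPRW,PR}, we isolate a dominant chaos and bound the rest in $L^2(\PP)$. We write $A[q]$ for the projection of $A$ on the $q$th chaos, and $\Pi A=A[0]+\dots+A[5]$ (see Section~\ref{s:chaos}). Let
\[
\Lambda^+=\{\lambda\in\Lambda:\theta_\lambda<\pi\},\qquad \xi_\lambda=|a_\lambda|^2.
\]
The $N/2$ variables $\xi_\lambda$, $\lambda\in\Lambda^+$, are independent standard exponentials.

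Normalizations are dealt with by the following remark. If $A$ and $B$ are centered and nonzero in $L^2(\PP)$, then inserting $A/\|B\|_2$ between $\widetilde A$ and $\widetilde B$ gives $\|\widetilde A-\widetilde B\|_2\le2\|A-B\|_2/\|B\|_2$. Taking the infimum over couplings,
\begin{equation}\label{e:norm}
d_2(\widetilde A,\widetilde B)\le2\,d_2(A,B)/\|B\|_2.
\end{equation}

\subsubsection{On the proof of Theorem \ref{t:Z}}

\begin{proposition}\label{p:Z}
The limit defining $\mathcal Z_n$ exists in $L^2(\PP)$. Moreover $\E\mathcal Z_n=1/\sqrt{2\pi}$,
\[
\mathcal Z_n[2]=-\frac1{\sqrt{2\pi}\,N}\sum_{\lambda\in\Lambda^+}(\xi_\lambda-1),\qquad
\big\|\mathcal Z_n-\E\mathcal Z_n-\mathcal Z_n[2]\big\|_2\le\frac1N.
\]
\end{proposition}

The cubes of \cite{ORW,PR} are replaced here by one integration by parts, which shows that $(2q+1)\int r^{2q}$ is nonincreasing in $q$.

\subsubsection{On the proof of Theorem \ref{t:L}}

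Set
\[
\ell=\sqrt{2/E_n}\;\mathcal L_n,\qquad W=\sqrt{2/N}\sum_{\lambda\in\Lambda^+}\xi_\lambda e^{2i\theta_\lambda}.
\]
The theorem follows from three statements.

\begin{proposition}\label{p:low}
We have $\ell\in L^2(\PP)$, $\E\ell=\frac12$, and
\[
\Pi\ell=\frac12+\frac1{16N}\Big(\frac1N\sum_{\lambda\in\Lambda^+}\xi_\lambda^2-|W|^2\Big).
\]
\end{proposition}

\begin{proposition}\label{p:tail}
We have $\|\ell-\Pi\ell\|_2\le64\,\kappa_n/N$.
\end{proposition}

\begin{proposition}\label{p:coupling}
For $\eta\in[-1,1]$,
\[
d_2\big(1-|W|^2,\sqrt{1+\eta^2}\,\mathcal M_\eta\big)\le5N^{-1/2}+\big||\muf|-\eta\big|.
\]
\end{proposition}

Proposition~\ref{p:low} is known \cite{MPRW,PR}, and we include a short derivation. The new arguments are those for Propositions~\ref{p:tail} and~\ref{p:coupling}.

The difficulty in Proposition~\ref{p:tail} is that the integrand in $\mathcal L_n=\int\delta_0(T)|\nabla T|$ is not square-integrable. This is why strongly correlated pairs of points usually need separate treatment. We use instead a closed formula of Angst and Poly \cite[Proposition 5]{AP}, who introduced it to study Malliavin differentiability and moments of nodal volumes. Its derivation from the divergence theorem, and the use of the trace-free Hessian, appear in the work of Jubin \cite{Ju1,Ju2}. The integrand of this formula \emph{is} square-integrable, so Arcones' inequality applies to all pairs of points at once.

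For Proposition~\ref{p:coupling} we pair $\lambda$ with $i\lambda$. This turns $W$ into a sum of Laplace variables, which are classical Gaussian mixtures \cite{AM}.

\subsection{A covariance inequality}

Let $\gamma_d$ be the standard Gaussian measure on $\R^d$. For a matrix $R$, let $\|R\|$ be its Hilbert--Schmidt norm. The next lemma is a form of \cite[Lemma 1]{Ar}, and we recall its standard proof.

\begin{lemma}\label{l:arcones}
Let $A,A'$ be jointly Gaussian vectors, each with law $\gamma_d$, and let $R=\E[AA'^{\top}]$. If $G\in L^2(\gamma_d)$ is orthogonal to all polynomials of degree less than $k$, then
\[
\big|\E[G(A)G(A')]\big|\le\|R\|^k\,\|G\|_{L^2(\gamma_d)}^2.
\]
\end{lemma}

\begin{proof}
By the singular value decomposition, there are orthogonal images $B$ of $A$ and $B'$ of $A'$ such that the pairs $(B_j,B'_j)$ are independent, with correlations $0\le s_j\le\min(1,\|R\|)$. Let $h_\alpha$ be the orthonormal Hermite polynomials in $d$ variables. Orthogonal maps preserve $\gamma_d$ and degrees. Therefore
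\[
G(A)=\sum_{|\alpha|\ge k}g_\alpha h_\alpha(B),\qquad G(A')=\sum_{|\alpha|\ge k}g'_\alpha h_\alpha(B'),\qquad
\sum g_\alpha^2=\sum g_\alpha'^2=\|G\|_{L^2(\gamma_d)}^2.
\]
By \eqref{e:mehler} below, the expectation equals $\sum_{|\alpha|\ge k}g_\alpha g'_\alpha\prod_js_j^{\alpha_j}$. Each product is at most $\|R\|^k$, and Cauchy--Schwarz concludes the proof.
\end{proof}

\section{Local functionals and Wiener chaos}

\subsection{Wiener chaos}\label{s:chaos}

We refer to \cite[Chapters 1 and 2]{NP} for the following facts. Let $\phi$ be the standard Gaussian density and $H_k=(-1)^k\phi^{(k)}/\phi$ the Hermite polynomials. For jointly Gaussian standard variables $B,B'$ with correlation $s$,
\begin{equation}\label{e:mehler}
\E[H_j(B)H_k(B')]=\mathbf 1_{j=k}\,k!\,s^k.
\end{equation}
The space $L^2(\gamma_d)$ is the orthogonal sum of the \emph{chaoses}. The $q$th chaos is spanned by the products $\prod_jH_{\alpha_j}(t_j)$ with $\sum_j\alpha_j=q$. Thus $\Pi$ is the orthogonal projection on the polynomials of degree at most five.

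This applies to functionals of $T$, since $T$ depends linearly on a standard Gaussian vector in $\R^N$. If $A(x)$ is a vector of linear forms in $T$ that has law $\gamma_d$ for each $x$, and $\Phi\in L^2(\gamma_d)$, then
\begin{equation}\label{e:commute}
\Big(\int\Phi(A(x))\,dx\Big)[q]=\int\Phi[q](A(x))\,dx.
\end{equation}
Finally, we put $\beta_k=\phi(0)H_k(0)$. These are the Hermite coefficients of the Dirac mass, in the sense that formally $\delta_0=\sum_k\beta_kH_k/k!$.

\subsection{An integral formula for $\mathcal L_n$}

Let $\tn=\sqrt{2/E_n}\,\nabla$ and $Y=\tn T$. The rescaled Hessian $\tn^2T$ has trace $-2T$, so we can write
\[
\tn^2T=-T\,I+H,\qquad H=\begin{pmatrix}U&V\\V&-U\end{pmatrix}.
\]
Termwise differentiation shows that the vector $J=(T,Y_1,Y_2,U,V)^\top$ equals $N^{-1/2}\sum_\lambda a_\lambda w_\lambda e_\lambda$, where
\[
w_\lambda=\big(1,\ i\sqrt2\cos\theta_\lambda,\ i\sqrt2\sin\theta_\lambda,\ -\cos2\theta_\lambda,\ -\sin2\theta_\lambda\big)^\top,\qquad|w_\lambda|^2=4.
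\]
Hence $\E[J(x)J(x')^\top]=R(x-x')$, with
\begin{equation}\label{e:R}
R(x)=\frac1N\sum_{\lambda\in\Lambda}w_\lambda w_\lambda^*\,e_\lambda(x),\qquad
R(0)={\rm diag}\Big(1,1,1,\frac{1+\muf}2,\frac{1-\muf}2\Big).
\end{equation}
In particular $(T(x),Y(x))$ has law $\gamma_3$.

For $(t,y,u,v)\in\R\times\R^2\times\R\times\R$ with $(t,y)\ne0$, define
\[
\rho=\sqrt{t^2+|y|^2},\qquad
F(t,y,u,v)=\frac{|t|}\rho+\sgn(t)\,\frac{u(y_1^2-y_2^2)+2vy_1y_2}{2\rho^3}.
\]
We also write $\rho$ for the field $\sqrt{T^2+|Y|^2}$. The key point is that $\rho^{-2}$ is integrable in three dimensions: $\int\rho^{-2}d\gamma_3=1$. Since $(y_1^2-y_2^2)^2+(2y_1y_2)^2=|y|^4\le\rho^4$, integrating first in $u$ and $v$ gives
\begin{equation}\label{e:F}
\|F\|_{L^2(\gamma_5)}^2\le\int\Big(\frac{t^2}{\rho^2}+\frac1{4\rho^2}\Big)d\gamma_3=\frac13+\frac14<1.
\end{equation}
By \eqref{e:R}, the same bound holds for $\E[F(J(x))^2]$. Consequently $\int|F(J)|\in L^2(\PP)$.

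\begin{lemma}\label{l:formula}
Almost surely, $\ell=\int F(J)$. Moreover, in $L^2(\PP)$,
\[
\ell=\lim_{\eps\to0}\int\Phi_\eps(T,Y),\qquad\text{where}\quad\Phi_\eps(t,y)=\frac{\mathbf 1_{|t|<\eps}}{2\eps}\,\frac{|y|^2}\rho.
\]
\end{lemma}

\begin{proof}
The field $\rho$ is Lipschitz on a two-dimensional torus, so a zero of $\rho$ would make $\int\rho^{-2}$ infinite. This integral has mean one. Hence almost surely $\rho>0$ everywhere, and $T^{-1}(0)$ is a smooth curve.

We have $\tn\rho=(TY+(\tn^2T)Y)/\rho=HY/\rho$, and therefore
\begin{equation}\label{e:div}
-\frac12\sgn(T)\;\tn\cdot\frac Y\rho=\sgn(T)\Big(\frac T\rho+\frac{\langle Y,HY\rangle}{2\rho^3}\Big)=F(J).
\end{equation}
On $T^{-1}(0)$, the vector $Y/\rho$ is the unit normal pointing into $\{T>0\}$. The divergence theorem on $\{T>0\}$ and on $\{T<0\}$ gives $2\mathcal L_n=-\int\sgn(T)\,\nabla\cdot(Y/\rho)$. This is the first claim.

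Now let $s_\eps(t)=\sgn(t)\min(1,|t|/\eps)$. Integration by parts and \eqref{e:div} yield
\[
\int\Phi_\eps(T,Y)=\frac12\int\Big\langle\tn\big(s_\eps(T)\big),\frac Y\rho\Big\rangle=\int|s_\eps(T)|\,F(J).
\]
The right-hand side tends to $\ell$ almost surely and is dominated by $\int|F(J)|\in L^2(\PP)$.
\end{proof}

\subsection{The first chaotic components of $\mathcal L_n$}

\begin{proof}[Proof of Proposition \ref{p:low}]
For every polynomial $P$,
\[
\int\Phi_\eps P\,d\gamma_3\longrightarrow\phi(0)\int|y|\,P(0,y)\,d\gamma_2(y)\qquad(\eps\to0).
\]
So the Hermite coefficients of $\Phi_\eps$ converge to those of the formal product $\delta_0(t)|y|$. Up to degree five, the expansions of the two factors are
\begin{align*}
\delta_0(t):&\qquad\frac1{\sqrt{2\pi}}\Big(1-\frac{t^2-1}2+\frac{t^4-6t^2+3}8\Big),\\
|y|:&\qquad\sqrt{\frac\pi2}\Big(1+\frac{|y|^2-2}4-\frac{|y|^4-8|y|^2+8}{64}\Big).
\end{align*}
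The second line is a Laguerre expansion, as in \cite{MRT}. Indeed, by rotation invariance $\Pi|y|$ is a quadratic polynomial in the standard exponential variable $s=|y|^2/2$. The polynomials $1$, $s-1$, $\frac12(s^2-4s+2)$ are orthonormal and lie in the chaoses of order $0$, $2$, $4$. Their inner products with $\sqrt s$ are $\Gamma(\frac32)$ times $1$, $\frac12$, $-\frac18$.

Multiplying the two expansions and keeping the chaoses of order at most five, we find
\[
\lim_{\eps\to0}\Pi\Phi_\eps=\frac12+\frac{|y|^2-2t^2}4+\frac{p(t,y)}{128},\qquad p(t,y)=8t^4-8t^2|y|^2-|y|^4,
\]
and the component of order zero is $\frac12$. Green's formula gives $\int|Y|^2=2\int T^2$. By Lemma~\ref{l:formula} and \eqref{e:commute}, we conclude that $\E\ell=\frac12$ and
\begin{equation}\label{e:Pil}
\Pi\ell=\frac12+\frac1{128}\int p(T,Y).
\end{equation}

By \eqref{e:S4}, the last integral is a quadratic form in $(\xi_\lambda)_{\lambda\in\Lambda^+}$, identically in the coefficients of $T$. To identify this form, it suffices to keep only two distinct frequencies $\lambda,\lambda'\in\Lambda^+$ and their opposites. Let $\theta,\theta'$ be their angles, and put $b^2=4\xi_\lambda/N$ and $b'^2=4\xi_{\lambda'}/N$. Then
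\[
T=b\cos\omega+b'\cos\omega',\qquad Y=-\sqrt2\,\big(b\,e^{i\theta}\sin\omega+b'e^{i\theta'}\sin\omega'\big).
\]
As $\lambda$ and $\lambda'$ are linearly independent, the phases $\omega,\omega'$ are independent and uniform modulo $2\pi$ when $x$ is uniform on $\T$. Therefore
\begin{align*}
\textstyle\int T^4&=\tfrac38(b^4+b'^4)+\tfrac32\,b^2b'^2,\\
\textstyle\int T^2|Y|^2&=\tfrac14(b^4+b'^4)+b^2b'^2,\\
\textstyle\int|Y|^4&=\tfrac32(b^4+b'^4)+\big(4+2\cos(2\theta-2\theta')\big)b^2b'^2,
\end{align*}
so that $\int p(T,Y)=\frac12(b^4+b'^4)-|b^2e^{2i\theta}+b'^2e^{2i\theta'}|^2$. For the full field this means
\[
\int p(T,Y)=\frac{16}{N^2}\Big(\frac12\sum_{\lambda\in\Lambda^+}\xi_\lambda^2-\Big|\sum_{\lambda\in\Lambda^+}\xi_\lambda e^{2i\theta_\lambda}\Big|^2\Big)
=\frac8N\Big(\frac1N\sum_{\lambda\in\Lambda^+}\xi_\lambda^2-|W|^2\Big).
\]
Substituting in \eqref{e:Pil} completes the proof.
\end{proof}

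\section{Proof of Theorem \ref{t:Z}}

\begin{proof}[Proof of Proposition \ref{p:Z}]
Let $m_q=\int r^{2q}$. The variables $T(x),Y_1(x),Y_2(x)$ are orthonormal in $L^2(\PP)$, and their inner products with $T(0)$ are $r(x)$ and the components of $\tn r(x)$. Bessel's inequality gives $r^2+|\tn r|^2\le1$. Since $\tn\cdot\tn r=-2r$, Green's formula yields, for $q\ge1$,
\[
2m_q=(2q-1)\int r^{2q-2}|\tn r|^2\le(2q-1)(m_{q-1}-m_q).
\]
That is, $(2q+1)m_q\le(2q-1)m_{q-1}$. As $m_2=|S_4(n)|/N^4\le3/N^2$, we get $m_q\le15/((2q+1)N^2)$ for all $q\ge2$. Using $\beta_{2q}^2/(2q)!=\frac1{2\pi}\binom{2q}q4^{-q}$ and the Taylor series of $\arcsin$ at the point $1$, we obtain
\begin{equation}\label{e:Ztail}
\sum_{q\ge2}\frac{\beta_{2q}^2}{(2q)!}\,m_q\le\frac{15}{2\pi N^2}\sum_{q\ge2}\binom{2q}q\frac{4^{-q}}{2q+1}
=\frac{15}{2\pi N^2}\Big(\frac\pi2-\frac76\Big)<\frac1{N^2}.
\end{equation}

By \eqref{e:commute},
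\[
\frac1{2\eps}\int\mathbf 1_{|T|<\eps}=\sum_{q\ge0}\frac{\beta^\eps_{2q}}{(2q)!}\int H_{2q}(T),\qquad
\beta^\eps_{2q}=\frac1{2\eps}\int_{-\eps}^\eps\phi^{(2q)}(t)\,dt.
\]
The integrals $\int H_{2q}(T)$ are orthogonal, with squared norms $(2q)!\,m_q$ by \eqref{e:mehler}. Clearly $\beta_{2q}^\eps\to\beta_{2q}$ as $\eps\to0$. Also $|\beta_{2q}^\eps|\le|\beta_{2q}|$, because $(-1)^q\phi^{(2q)}$ is the Fourier transform of a nonnegative function and so has its largest modulus at $0$. By \eqref{e:Ztail} and dominated convergence, the limit exists in $L^2(\PP)$ and
\[
\mathcal Z_n=\sum_{q\ge0}\frac{\beta_{2q}}{(2q)!}\int H_{2q}(T).
\]
The term $q=0$ is $1/\sqrt{2\pi}$. The term $q=1$ has the stated form, since $\int T^2=\frac2N\sum_{\Lambda^+}\xi_\lambda$. The squared norm of the remainder is the left-hand side of \eqref{e:Ztail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Z}]
The Berry--Esseen theorem in $\dW$ (see \cite{Go}) states that, for i.i.d.\ centered variables $A_j$ of variance one,
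\begin{equation}\label{e:BE}
\dW\big(k^{-1/2}(A_1+\dots+A_k),Z\big)\le k^{-1/2}\,\E|A_1|^3.
\end{equation}
By Proposition~\ref{p:Z}, $\|\mathcal Z_n[2]\|_2^2=1/(4\pi N)$, and the normalized version of $\mathcal Z_n[2]$ is $\sqrt{2/N}\sum_{\Lambda^+}(1-\xi_\lambda)$. By \eqref{e:norm}, this sum is within $4\sqrt{\pi/N}$ of $\widetilde{\mathcal Z}_n$. By \eqref{e:BE}, it is within $O(N^{-1/2})$ of $Z$.
\end{proof}

\section{Proof of Proposition \ref{p:tail}}

Let $G=F-\Pi F$, the projection being taken in $L^2(\gamma_5)$. By \eqref{e:F}, $\|G\|_{L^2(\gamma_5)}\le1$. The variable $\int(\Pi F)(J)$ is a polynomial of degree at most five in the coefficients of $T$, and $\Pi\ell$ is the best approximation of $\ell$ by such polynomials. Lemma~\ref{l:formula} therefore gives
\begin{equation}\label{e:best}
\|\ell-\Pi\ell\|_2^2\le\Big\|\int G(J)\Big\|_2^2=\int_\T\int_\T\E\big[G(J(x))\,G(J(x'))\big]\,dx\,dx'.
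\end{equation}

Lemma~\ref{l:arcones} does not apply directly, because $U$ and $V$ may have variance less than one, or even zero. We add the missing variance. Let $\Xi,\Xi'$ be centered Gaussian vectors with covariance $I-R(0)$, independent of each other and of $T$. Then $J(x)+\Xi$ and $J(x')+\Xi'$ have law $\gamma_5$, and their cross-covariance is still $R(x-x')$.

By \eqref{e:R}, only the last two coordinates of $\Xi$ and $\Xi'$ can be nonzero. The function $F$ is affine in $(u,v)$, so its Hermite expansion has no term of degree two or more in these variables. Hence $G$ is also affine in $(u,v)$. Averaging over $\Xi,\Xi'$ and applying Lemma~\ref{l:arcones}, we get
\begin{equation}\label{e:cov}
\E\big[G(J(x))\,G(J(x'))\big]=\E\big[G(J(x)+\Xi)\,G(J(x')+\Xi')\big]\le\|R(x-x')\|^6
\end{equation}
for all $x,x'\in\T$.

Finally, by \eqref{e:R},
\[
\|R(x)\|^2=\frac1{N^2}\sum_{\lambda,\lambda'\in\Lambda}|w_\lambda^*w_{\lambda'}|^2\,e_{\lambda-\lambda'}(x),\qquad|w_\lambda^*w_{\lambda'}|^2\le16.
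\]
Cubing and integrating gives $\int\|R\|^6\le16^3|S_6(n)|/N^6=(64\,\kappa_n/N)^2$. Together with \eqref{e:best} and \eqref{e:cov}, this proves the proposition.\qed

\section{Proofs of Proposition \ref{p:coupling} and Theorem \ref{t:L}}

\begin{proof}[Proof of Proposition \ref{p:coupling}]
In this proof, sums run over the $N/4$ points $\lambda\in\Lambda$ with $\theta_\lambda<\pi/2$. Multiplying $\lambda$ by $i$ changes the sign of $e^{2i\theta_\lambda}$, so
\[
W=\sqrt{2/N}\,\sum(\xi_\lambda-\xi_{i\lambda})\,e^{2i\theta_\lambda}.
\]
Let $\zeta_\lambda$ be standard exponentials and $g_\lambda$ standard real Gaussians, all independent. Both $\xi_\lambda-\xi_{i\lambda}$ and $\sqrt{2\zeta_\lambda}\,g_\lambda$ have characteristic function $1/(1+t^2)$. Hence $W$ has the same law as
\[
\sqrt{4/N}\,\sum\sqrt{\zeta_\lambda}\,g_\lambda\,e^{2i\theta_\lambda}.
\]
Given the $\zeta_\lambda$, this is a centered Gaussian vector in the plane. Its variance in the direction $e^{i\omega}$ is
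\[
\frac4N\sum\zeta_\lambda\cos^2(2\theta_\lambda-\omega)=\frac{\sigma+{\rm Re}(\tau e^{-2i\omega})}2,\qquad
\sigma=\frac4N\sum\zeta_\lambda,\quad\tau=\frac4N\sum\zeta_\lambda e^{4i\theta_\lambda}.
\]
The eigenvalues of its covariance matrix are thus $(\sigma\pm|\tau|)/2$. Taking $X_1,X_2$ independent of the $\zeta_\lambda$, we obtain
\[
|W|^2\overset{\rm law}=\sigma\,\frac{X_1^2+X_2^2}2+|\tau|\,\frac{X_1^2-X_2^2}2.
\]
With $(1,\eta)$ in place of $(\sigma,|\tau|)$, the right-hand side is exactly $1-\sqrt{1+\eta^2}\,\mathcal M_\eta$. The two fractions have $L^2$ norms $\sqrt2$ and $1$, so the distance to be estimated is at most
\[
\sqrt2\,\|\sigma-1\|_2+\big\||\tau|-\eta\big\|_2.
\]
Now $\sigma$ and $\tau$ have means $1$ and $\muf$, and each has variance $4/N$. The last display is therefore at most $(2\sqrt2+2)N^{-1/2}+||\muf|-\eta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L}]
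Let $Q=16N(\ell-\frac12)$. By Proposition~\ref{p:low}, $Q$ is centered, and it is nonzero because $\Pi\ell$ is not constant. Also $\widetilde Q=\widetilde{\mathcal L}_n$ and
\[
Q=1-|W|^2+\frac1N\sum_{\lambda\in\Lambda^+}(\xi_\lambda^2-2)+16N(\ell-\Pi\ell).
\]
Since $\E\xi_\lambda^2=2$ and $\Var\xi_\lambda^2=20$, the normalized sum has $L^2$ norm $\sqrt{10/N}$. The last term has norm $O(\kappa_n)$ by Proposition~\ref{p:tail}. Proposition~\ref{p:coupling} and the bound $N^{-1/2}\le\kappa_n$ now give
\begin{equation}\label{e:final}
d_2\big(Q,\sqrt{1+\eta^2}\,\mathcal M_\eta\big)\ll\kappa_n+\big||\muf|-\eta\big|.
\end{equation}
The theorem follows from \eqref{e:norm}, applied with $B=\sqrt{1+\eta^2}\,\mathcal M_\eta$, and from \eqref{e:BB}.
\end{proof}

Taking $\eta=|\muf|$ in \eqref{e:final} shows that $\|Q\|_2=\sqrt{1+\muf^2}+O(\kappa_n)$. Since $\Var\mathcal L_n=E_n\|Q\|_2^2/(512N^2)$, this also proves \eqref{e:KKW}.

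\section*{Appendix}

For completeness we recall the incidence argument behind the bound $|S_6(n)|\ll N^{7/2}$ of \cite{BB}. It uses the Szemer\'edi--Trotter theorem for circles of equal radius \cite{SST,Sz}: for finite sets $P,P'\subset\R^2$, the number of pairs in $P\times P'$ at a given positive distance is $\ll(|P||P'|)^{2/3}+|P|+|P'|$.

Let $\nu(z)$ be the number of triples in $\Lambda^3$ with sum $z$. Then $\sum_z\nu(z)=N^3$ and $\sum_z\nu(z)^2=|S_6(n)|$. A nonzero vector is the sum of at most two ordered pairs from $\Lambda$, and zero is the sum of $N$ such pairs. Hence $\nu\le3N$. Moreover, if $z\notin\Lambda$, at least $\nu(z)/2$ points of $P=\Lambda+\Lambda$ lie at distance $\sqrt n$ from $z$.

For $1\le k\le3N$, let $P_k=\{z\notin\Lambda:\nu(z)\ge k\}$. Since $|P|\le N^2$, we have
\[
k|P_k|\le N^3\qquad\text{and}\qquad k|P_k|\ll(N^2|P_k|)^{2/3}+N^2+|P_k|.
\]
If one of the first two terms on the right is the largest, then $|P_k|\ll N^4/k^3$, using $k\le3N$. If the third is the largest, then $k\ll1$, and the same bound follows from $|P_k|\le N^3$. Therefore
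\[
|S_6(n)|\le9N^3+2\sum_{k\le3N}k|P_k|\ll N^3+\sum_{k\ge1}\min\Big(N^3,\frac{N^4}{k^2}\Big)\ll N^{7/2}.
\]

\end{document}
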